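\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AV}{\mathrm{AV}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frl}{\mathfrak l}
\newcommand{\fru}{\mathfrak u}
\newcommand{\caO}{\mathcal O}
\newcommand{\caA}{\mathcal A}
\newcommand{\Aql}{A_{\frq}(\lambda)}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
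\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[unipotent representations and compact quotients]{unipotent representations and the spectrum of compact quotients of $\Sp(p,q)$ and $\SO^*(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which representations of $\Sp(p,q)$ and $\SO^*(2n)$ with integral infinitesimal character occur in $L^2$ of a compact congruence quotient. They are exactly the summands of the weakly fair modules $\Aql$. We also show that all the unipotent representations of Barbasch and Trapa, including the special unipotent ones, occur in the discrete spectrum of a noncompact congruence quotient. Infinite families of them occur in no compact one.
\end{abstract}

\maketitle

\section{introduction}
\label{s:intro}

Arthur's conjectures offer a reason for the unitarity of unipotent representations: they should be realized on square-integrable automorphic forms. For $\Sp(p,q)$ and $\SO^*(2n)$, Barbasch and Trapa \cite{bt} proved unitarity by a local argument. They identified some unipotent representations with weakly fair $\Aql$ modules, and reached the others by inducing to a larger group.

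This paper shows that all of these representations are automorphic, and that being a summand of a weakly fair $\Aql$ has an arithmetic meaning. Among all representations with integral infinitesimal character, it is precisely the condition for occurring on a \emph{compact} congruence quotient.

We first fix terminology. Throughout, $G_\R$ is either $\Sp(p,q)$ with $p,q\ge1$ and $n=p+q$, or $\SO^*(2n)$ with $n\ge5$. An infinitesimal character is \emph{integral} if its standard coordinates are integers. It may be singular.

Let $F$ be a totally real field with a distinguished real place $v_0$, and let $B$ be a quaternion algebra over $F$. Let $\bG$ be the identity component of the isometry group of a Hermitian or skew-Hermitian form over $B$. We call $\bG$ an \emph{arithmetic form} of $G_\R$ if $\bG(F_{v_0})=G_\R$ and $\bG(F_v)$ is compact for the other real places $v$. A \emph{congruence lattice} is the image $\Gamma\subset G_\R$ of a congruence subgroup of $\bG(F)$. By Godement's criterion and the local-global principle for isotropy, $\Gamma\backslash G_\R$ is compact if and only if $F\ne\Q$.

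Our main result is the following.

\begin{theorem}
\label{t:compact}
Let $\pi$ be an irreducible unitary representation of $G_\R$ with integral infinitesimal character. The following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ occurs in $L^2(\Gamma\backslash G_\R)$ for some cocompact congruence lattice $\Gamma$.
\item[(b)] $\pi$ is a summand of a module $\Aql$ in the weakly fair range.
\end{enumerate}
For $\Sp(p,q)$, the lattice in \emph{(a)} can be taken in any prescribed arithmetic form with $F\neq\Q$.
\end{theorem}

Let $\caO_K$ be a nilpotent $K$ orbit on $\frp$, and $\caO$ its complex saturation. In \cite{bt} an integral infinitesimal character $\chi'(\caO)$ is attached to $\caO$; it is recalled in Sections \ref{s:sp-unip} and \ref{s:so-unip}. The unipotent representation $\pi'(\caO_K)$ is the irreducible module with this infinitesimal character and with associated variety $\overline{\caO_K}$. These are the only two properties of $\pi'(\caO_K)$ that our proofs use.

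\begin{theorem}
\label{t:noncompact}
Suppose $\pi$ is a special unipotent representation of $G_\R$, or one of the $\pi'(\caO_K)$, or a member of an Arthur packet with integral infinitesimal character. Then $\pi$ occurs discretely in $L^2(\Gamma\backslash G_\R)$ for some congruence lattice with $F=\Q$. For $\Sp(p,q)$, the arithmetic form over $\Q$ can be prescribed.
\end{theorem}

Following \cite{t:rich}, call $\caO_K$ \emph{Richardson} if it is dense in $K\cdot(\fru\cap\frp)$ for some $\theta$-stable parabolic $\frq=\frl\oplus\fru$.

\begin{cor}
\label{c:rich}
If $\caO_K$ is not Richardson, then $\pi'(\caO_K)$ occurs discretely for some congruence lattice, but for no cocompact congruence lattice. This applies to:
\begin{enumerate}
\item[(a)] the orbit for $\Sp(p,q)$ with Jordan form $2^{2k}1^{2n-4k}$, when $3\le k<\min(p,q)$;
\item[(b)] the square-zero orbit for $\SO^*(2n)$ whose components in $\frp^+$ and $\frp^-$ have ranks $2r$ and $2s$, when $r,s\ge1$ and $n\ge 2r+2s+3$.
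\end{enumerate}
\end{cor}

The closest earlier results are these. Li \cite{li} realized many cohomological representations of classical groups on compact quotients by theta lifting. Burger, Li and Sarnak \cite{bls} constructed parts of the automorphic dual from subgroups. Ta\"ibi \cite{taibi} proved Arthur's multiplicity formula for certain inner forms at \emph{regular} infinitesimal character, and M{\oe}glin and Renard \cite{mr} treated packets of non-quasisplit orthogonal and unitary groups. Our use of the compact places to constrain an Arthur parameter follows Bergeron and Clozel \cite{bc}.

For the existence statements we globalize a parameter by dihedral forms. We then remove endoscopy with a stabilizing function at a finite place, a device taken from \cite{labesse}.

The implication (a) $\Rightarrow$ (b) meets an obstacle particular to quaternionic groups. Their endoscopic transfers to an even orthogonal group are \emph{anti}-invariant under the outer automorphism. Arthur's stable multiplicity formula is known in \cite{arthur} only for invariant functions. We get around this in Section \ref{s:stable}, using an inequality on the space of Langlands parameters whose equality case singles out the Arthur parameters. For $\SO^*(2n)$ we also sum over a family of arithmetic forms that are locally isomorphic everywhere.

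We rely on Arthur's classification for quasisplit groups \cite{arthur}, whose remaining hypotheses are removed in the preprints \cite{agikms,hd}. We also rely on the local results of \cite{abv,aam,aimv}. No multiplicity formula for inner forms is assumed.

We do not prove the conjecture of \cite{bt} on the whole integral unitary dual. Theorem \ref{t:compact} establishes it, up to passage to summands, for the representations occurring on compact congruence quotients. It also shows that the trivial representation is the only unipotent building block needed there. We leave the converse of Corollary \ref{c:rich} open.

\begin{question}
Is $\pi'(\caO_K)$ a summand of a weakly fair $\Aql$ whenever $\caO_K$ is Richardson?
\end{question}

\section{background}
\label{s:back}

\subsection{General notation}
Set $N=2n+1$ for $\Sp(p,q)$ and $N=2n$ for $\SO^*(2n)$. The dual group is $\SO(V)$ with $V=\C^N$. We record an infinitesimal character by its $N$ eigenvalues on $V$. Those of $\rho$ are distinct, except that $0$ occurs twice when $N$ is even.

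We write $\vartheta$ for the pinned outer automorphism of a quasisplit even special orthogonal group, and put $\vartheta=1$ for a symplectic group. A local test function is \emph{even} or \emph{odd} if $\vartheta$ multiplies its stable orbital integrals by $1$ or $-1$.

\subsection{Arthur parameters}
\label{s:param}
For $t\ge0$, let $\delta_t$ be the representation of $W_\R$ induced from the character $(z/|z|)^t$ of $\C^\times$. Thus $\delta_0=1\oplus\sgn$. Let $[b]$ be the irreducible representation of $\mathrm{SL}_2(\C)$ of dimension $b$. The letters $\chi,\chi'$ in a real parameter stand for $1$ or $\sgn$.

We view an Arthur parameter $\psi$ as an orthogonal representation of $W_\R\times\mathrm{SL}_2(\C)$ on $V$, bounded on $W_\R$, with the determinant prescribed by the $L$-group. If its infinitesimal character is integral, its irreducible summands have the form
\begin{equation}
\label{e:summands}
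\delta_t\boxtimes[b]\quad(t>0,\ t+b\text{ odd}),\qquad\qquad \chi\boxtimes[b]\quad(b\text{ odd}).
\end{equation}
All of these are orthogonal. The isomorphism class of such a $\psi$ is a single $\SO(V)$ conjugacy class, unless there is no summand $\chi\boxtimes[b]$. In that case it consists of two classes exchanged by $\vartheta$.

\subsection{Microlocal packets}
\label{s:abv}
Let $H$ be a quasisplit real group and $H'$ a strong real form in its inner class. In \cite{abv}, Langlands parameters are identified with the orbits $S$ of the dual group on a smooth variety. An irreducible representation $\pi$ of $H'$ corresponds to a simple perverse sheaf $P(\pi)$, supported on the closure of an orbit $S_\pi$. Let $m_S(\pi)\ge0$ be the multiplicity of the conormal bundle of $S$ in the characteristic cycle $\CC(P(\pi))$. With $e(H')$ the Kottwitz sign, set
\begin{equation}
\label{e:eta}
\eta_S^{H'}=e(H')\sum_\pi(-1)^{\dim S_\pi-\dim S}\,m_S(\pi)\,\pi .
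\end{equation}
We drop the superscript when $H'=H$.

An Arthur parameter $\psi$, taken up to isomorphism, determines one or two orbits $S$. Let $\eta^{H'}_\psi$ be the average of their $\eta_S^{H'}$. The packet $\Pi_\psi(H')$ consists of the $\pi$ with $m_S(\pi)\ne0$ for at least one of them. These orbits have equal dimension, so
\begin{equation}
\label{e:support}
\pi\in\Pi_\psi(H')\iff \pi\text{ has nonzero coefficient in }\eta_\psi^{H'}.
\end{equation}

\begin{theorem}[{\cite[Chapters 19, 22, 26, 27]{abv}}]
\label{t:abv}
\
\begin{enumerate}
\item[(i)] The $\eta_S$ form a basis of the stable virtual characters of $H$, and $\eta_S$ transfers to $\eta_S^{H'}$. The simple perverse sheaf given by the trivial local system on $S$ corresponds to a representation of $H$ itself.
\item[(ii)] Let $S_1$ be the orbit of an Arthur parameter of an endoscopic group, and let $\psi$ be the resulting parameter of $H$. The transfer of $\eta_{S_1}$ to $H'$ is a linear combination of members of $\Pi_\psi(H')$. If the endoscopic group is a Levi subgroup of $H$, the transfer is $\eta_S^{H'}$, where $S$ is the image of $S_1$.
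\item[(iii)] Every special unipotent representation lies in a packet whose parameter is trivial on $\C^\times$.
\end{enumerate}
\end{theorem}

Conormal vectors are nilpotent elements of $\mathfrak{so}(V)$. Those in the support of $\CC(P(\pi))$ sweep out the closure of a special orbit $\caO^\vee(\pi)$, when $\pi$ has integral infinitesimal character. If the annihilator of $\pi$ has associated variety $\overline\caO$, then
\begin{equation}
\label{e:dual}
\caO^\vee(\pi)=d(\caO),
\end{equation}
where $d$ is Barbasch--Vogan duality. See \cite[Section 14]{v:ic4}, \cite{bv} and \cite{bmsz}.

\begin{lemma}
\label{l:relevant}
If $\psi$ contains two copies of $\chi\boxtimes[b]$ with $b$ odd, then $\Pi_\psi(G_\R)$ is empty.
\end{lemma}

\begin{proof}
By Theorem \ref{t:abv}(ii), $\eta_\psi$ is induced from a Levi subgroup with a factor $\GL(b,\R)$. A generic element of any Cartan subgroup of this Levi subgroup has a simple real eigenvalue in the standard representation. Because of the quaternionic structure, the real eigenvalues of an element of $G_\R$ have even multiplicity. So none of these Cartan subgroups transfers to $G_\R$, and $\eta_\psi^{G_\R}=0$. Now apply \eqref{e:support}.
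\end{proof}

\subsection{Cohomological induction}
\label{s:coh}
We normalize $\Aql$ as in \cite{kv}. Its infinitesimal character is $\lambda+\rho$. It is weakly fair if $\lambda+\rho(\fru)$ is nonnegative on the coroots of $\fru$, and it is then unitary, though possibly reducible or zero \cite{v:unit}.

For $G_\R$, the Levi subgroup of $\frq$ is $\prod_{i=1}^r\U(p_i,q_i)\times G_0$. Here $G_0$ has rank $m$ and is of the same type as $G_\R$. Since $\SO^*(2)=\U(1)$, we assume $m\ne1$ when $N$ is even. Put $b_i=p_i+q_i$. In the weakly fair range, and up to $\vartheta$, the weight $\lambda+\rho(\fru)$ has coordinates $t_i/2$ on the $i$th block, with $t_1\ge\dots\ge t_r\ge0$ and $t_i+b_i$ odd. To these data we attach
\begin{equation}
\label{e:levi}
\psi=\bigoplus_{i=1}^r\delta_{t_i}\boxtimes[b_i]\ \oplus\ \psi_0,
\end{equation}
where
\[
\psi_0=\begin{cases}
\chi\boxtimes[2m+1]& N\text{ odd},\\
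\chi\boxtimes[2m-1]\oplus\chi'\boxtimes[1]& N\text{ even},\ m\ge2,\\
0& N\text{ even},\ m=0.
\end{cases}
\]
The characters are subject only to the determinant condition.

\begin{prop}
\label{p:aql}
For $\psi$ as in \eqref{e:levi}, the packet $\Pi_\psi(G_\R)$ is the set of irreducible summands of the weakly fair modules $\Aql$ with data $(b_i,t_i)$.
\end{prop}

\begin{proof}
Treat each $\SO(V)$ class of $\psi$ separately. Let $q(L)$ be half the dimension of $\frl\cap\frp$. The Jordan decomposition theorem of \cite{aimv}, in its form for general decompositions, gives
\begin{equation}
\label{e:jordan}
\eta_S^{H'}=\pm\sum_\frq(-1)^{q(L)}\Aql .
\end{equation}
The sum runs over the $K$ conjugacy classes of $\theta$-stable parabolics of the given complex type. This holds for every group $H'$ through whose $L$-group the inducing Levi subgroup factors. For $H'=G_\R$ it proves one inclusion.

For the other inclusion, use the endoscopic group defined by $s=\psi(1,-1)$. In the good range, the Adams--Johnson identity \cite{aj} says that the right side of \eqref{e:jordan} for this group transfers to a nonzero multiple of $\sum_\frq\Aql$ on $G_\R$. Indeed, for this $s$ the endoscopic sign attached to $\frq$ is a constant times $(-1)^{q(L)}$. Transfer commutes with coherent continuation, and weakly fair induction is concentrated in one degree, so the identity persists in the weakly fair range. There is no cancellation in $\sum_\frq\Aql$. Hence all its summands lie in $\Pi_\psi(G_\R)$, by Theorem \ref{t:abv}(ii).
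\end{proof}

\begin{lemma}
\label{l:levi}
Let $\psi$ be an integral parameter with $\Pi_\psi(G_\R)\neq\emptyset$. Suppose that, for every $b$, the multiplicity of $[b]$ in $\psi|_{\mathrm{SL}_2}$ has the same parity as in some fixed direct summand of a parameter with infinitesimal character $\rho$. Then $\psi$ has the form \eqref{e:levi}.
\end{lemma}

\begin{proof}
A summand $\chi\boxtimes[b]$ contributes the eigenvalue $0$, and also the eigenvalue $1$ if $b>1$. So a parameter with infinitesimal character $\rho$ has at most one such summand when $N$ is odd. When $N$ is even it has at most two, and at most one with $b>1$.

Hence the set of $b$ with odd multiplicity in $\psi$ is $\{2m+1\}$ if $N$ is odd. It is empty or $\{2m-1,1\}$ with $m\ge2$ if $N$ is even. By Lemma \ref{l:relevant}, each $b$ in this set contributes exactly one summand $\chi\boxtimes[b]$. For any other $b$, the summands $\chi\boxtimes[b]$ add up to $0$ or to $\delta_0\boxtimes[b]$.
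\end{proof}

\begin{lemma}
\label{l:av}
Every irreducible summand $\pi$ of a weakly fair $\Aql$ has $\AV(\pi)=K\cdot(\fru\cap\frp)$.
\end{lemma}

\begin{proof}
The module $\Aql$ is a translate of an irreducible module $X=A_\frq(\lambda')$ in the good range \cite[Chapter VIII]{kv}. So $\pi$ embeds in $X\otimes Y$ for a finite-dimensional $Y$. By adjunction, $X$ is a quotient of $\pi\otimes Y^*$. Thus $\AV(\pi)=\AV(X)=K\cdot(\fru\cap\frp)$.
\end{proof}

\subsection{The trace formula}
\label{s:trace}
A global parameter is a self-dual formal sum $\Psi=\boxplus_i\,\mu_i\boxtimes[b_i]$ of dimension $N$, where the $\mu_i$ are unitary cuspidal representations of general linear groups over $F$. It is \emph{discrete} if its summands are distinct and orthogonal.

If $v$ is real and $\Psi_v$ has integral infinitesimal character, then $\Psi_v$ is bounded on $W_\R$. Indeed, a character $z^a\bar z^{a'}$ in the parameter of $\mu_{i,v}$ then has $a+a'\in\mathbb Z$, while $|a+a'|<1$ because $\mu_{i,v}$ is unitary and generic.

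Let $\bG$ be an inner form of a quasisplit symplectic or even special orthogonal group $\bG^*$. Its elliptic endoscopic groups are products $\bH=\bH_1\times\bH_2$ dual to $\SO(V_1)\times\SO(V_2)$. Here $V=V_1\oplus V_2$, with $V_1\ne0$ and $\dim V_2$ even. Let $I_\Psi^\bG$ and $S_\Psi^\bH$ be the parts of the discrete trace formula $I_\disc^\bG$ and of its stable version $S^\bH_\disc$ whose Hecke eigenvalues transfer to those of $\Psi$.

\begin{theorem}[\cite{arthur,mw,agikms,hd,aam}]
\label{t:arthur}
\
\begin{enumerate}
\item[(i)] We have $I^\bG_\disc=\sum_\Psi I_\Psi^\bG$ and
\[
I^\bG_\Psi(f)=\sum_\bH\iota(\bH)\,S_\Psi^\bH(f^\bH),\qquad
S_\Psi^\bH=\sum_{\Psi_1\boxplus\Psi_2=\Psi}S^{\bH_1}_{\Psi_1}\otimes S^{\bH_2}_{\Psi_2}.
\]
The constants $\iota(\bH)$ do not depend on the inner form, and $\iota(\bG^*)=1$. At a real place $v$, these distributions have the infinitesimal character of $\Psi_v$, up to $\vartheta$.
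\item[(ii)] Let $v$ be real and $\Psi_v$ bounded. Then $I_\Psi^{\bG^*}$ is a linear combination of irreducible characters whose components at $v$ lie in $\Pi_{\Psi_v}(\bG^*_v)$.
\item[(iii)] If $f=\prod f_v$ is even at every place, then $S_\Psi^{\bG^*}(f)=c_\Psi\prod_vf_v(\Psi_v)$. If $\Psi$ is discrete with the determinant prescribed by $\bG^*$, then $c_\Psi\ne0$. In that case the stable linear forms $f_v\mapsto f_v(\Psi_v)$ are nonzero, and almost all take the value $1$ on the unit element. For $v$ real and $\Psi_v$ bounded, the form is $\eta_{\Psi_v}$.
\item[(iv)] Let $v$ be finite. Suppose $\Psi_v$ is trivial on the Deligne $\mathrm{SL}_2$ and is a sum of distinct irreducible orthogonal representations. Then $f_v(\Psi_v)$ is a nonzero multiple of the Aubert dual of a nonempty sum of discrete series characters.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Sections 3.3 and 3.4]{arthur}. Part (ii) follows from Theorem 1.5.2 and Proposition 2.4.3 there. Part (iii) is Theorem 4.1.2, and (iv) is in Section 7.1. The identification with the objects of Section \ref{s:abv} is \cite{aam}.

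\begin{lemma}
\label{l:discrete}
Let $\bG$ be an arithmetic form and $\Psi$ a discrete parameter. Then $I_\Psi^\bG$ is the trace on a subrepresentation of $L^2_\disc(\bG(F)\backslash\bG(\A))$.
\end{lemma}

\begin{proof}
The other terms of $I^\bG_\disc$ come from the discrete spectra of proper Levi subgroups $\prod\GL(k_i,B)\times\bG_-$.

We first check, by induction on the rank, that the Hecke eigenvalues in the discrete spectrum of such an isometry group transfer to those of a global parameter. If they also occur on a proper Levi subgroup, use the inductive hypothesis and the Jacquet--Langlands correspondence \cite{br}. If they do not, they survive in $I_\disc$, and Theorem \ref{t:arthur}(i) applies.

So a proper Levi subgroup contributes only to parameters containing some $\mu\boxtimes[b]\boxplus\mu^\vee\boxtimes[b]$. Such a parameter is not discrete. By the Jacquet--Shalika theorem, its Hecke eigenvalues differ from those of $\Psi$.
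\end{proof}

\subsection{Transfer factors}
\label{s:transfer}
Realize an arithmetic form $\bG$ as a global rigid inner twist $z$ of $\bG^*$. We need the following facts from \cite{k1,k2}.

Each local class $z_v$ defines a character $\langle z_v,\cdot\rangle$ of the center of $\Spin(V)$. Its value on the nontrivial element $-1$ of the kernel of $\Spin(V)\to\SO(V)$ is $-1$ exactly when $B_v$ is a division algebra. A family of local classes, almost all trivial, comes from a global class if and only if the product of these characters is trivial.

Fix the Whittaker datum given by a pinning. Lift the endoscopic element $(1_{V_1},-1_{V_2})$ to $\dot s\in\Spin(V)$, the product of an orthonormal basis of $V_2$. These choices normalize the local transfer factors, compatibly with isomorphisms, and their product is the canonical adelic factor. Replacing $\dot s$ by $-\dot s$ multiplies the factor at $v$ by $\langle z_v,-1\rangle$.

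Write $\vartheta_i$ for $\vartheta$ acting on $\bH_i$, and suppose $V_2\ne0$. The product of a reflection in $V_1$ and a reflection in $V_2$ is an automorphism of the endoscopic datum. It induces $\vartheta_1\vartheta_2$ on $\bH$ and sends $\dot s$ to $-\dot s$. Hence, on stable orbital integrals,
\begin{equation}
\label{e:odd}
\vartheta_1\vartheta_2\,f_v^\bH=\begin{cases}-f_v^\bH& B_v\text{ a division algebra},\\ \phantom{-}f_v^\bH& B_v\text{ split}.\end{cases}
\end{equation}

\section{stable characters}
\label{s:stable}

The goal of this section is Theorem \ref{t:real}, which replaces Theorem \ref{t:arthur}(iii) for functions that are not even. All infinitesimal characters in this section are integral.

\subsection{An inequality}
\label{s:ineq}
Fix an infinitesimal character $\lambda\in\mathfrak{so}(V)$. An orbit $S$ is represented by a pair $(y,F^\bullet)$. Here $y\in\Or(V)$ has square $1$, and $F^a$ is the sum of the eigenspaces of $\lambda$ with eigenvalue at least $a$.

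We may arrange that $\lambda$ commutes with $\lambda'=y\lambda y^{-1}$ \cite[Chapter 6]{abv}. Let $V_{a,b}$ be the joint eigenspaces. The Langlands parameter of $S$ is given by $\varphi(z)=z^\lambda\bar z^{\lambda'}$ and $\varphi(j)=e^{-\pi i\lambda}y$. The conormal space to $S$ at this point is
\[
\{\xi\in\mathfrak{so}(V):\ y\xi y^{-1}=-\xi,\quad \xi F^a\subset F^{a+1}\text{ for all }a\}.
\]
Define
\begin{equation}
\label{e:norm}
\|S\|=\frac12\sum_{a,b}|a+b|\dim V_{a,b}=\sum_a\dim\bigl(F^a\cap yF^{1-a}\bigr).
\end{equation}
The two expressions agree because $\dim V_{a,b}=\dim V_{-a,-b}$. The second is upper semicontinuous, so
\begin{equation}
\label{e:semi}
S\subset\overline{S'}\implies\|S'\|\le\|S\| .
\end{equation}

For a nilpotent element $\xi$ with Jordan blocks $p_1,p_2,\dots$, put
\[
\Phi(\xi)=\sum_{k\text{ odd}}\rank\xi^k=\sum_i\lfloor p_i^2/4\rfloor .
\]
This function is monotone for the closure order. For an Arthur parameter, let $\Phi(\psi)$ be its value on the nilpotent element given by $\psi|_{\mathrm{SL}_2}$. That element is conormal to the corresponding orbit $S$, and \eqref{e:norm} gives $\|S\|=\Phi(\psi)$.

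\begin{prop}
\label{p:ineq}
If $\xi$ is conormal to $S$, then $\Phi(\xi)\le\|S\|$. If equality holds, then $S$ is the orbit of an Arthur parameter.
\end{prop}

\begin{proof}
Let $V_w=\bigoplus_{a+b=w}V_{a,b}$ and $d_w=\dim V_{\ge w}$. Then $\dim V_w=\dim V_{-w}$ and $\|S\|=\sum_{w\ge1}d_w$.

The operator $\xi$ raises both $a$ and $b$ by at least $1$. So $\xi^k$ maps $V_{\ge-k}$ into $V_{\ge k}$. The subspace $V_{\ge-k}$ has codimension $d_{k+1}$. Therefore
\[
\rank\xi^k\le\dim\xi^k(V_{\ge-k})+d_{k+1}\le d_k+d_{k+1}.
\]
Summing over odd $k$ gives the inequality.

Suppose equality holds. Then $\xi^k(V_{\ge-k})=V_{\ge k}$ for every odd $k$. Let $\xi_0$ be the component of $\xi$ of bidegree $(1,1)$. The other components raise $w$ by at least $3$. Hence $\xi_0^k:V_{-k}\to V_k$ is onto, and so bijective. It follows that $\xi^k(V_{\ge-k+1})=V_{\ge k+1}$, so $\xi_0^k:V_{-k+1}\to V_{k+1}$ is also onto. We conclude that
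\[
\xi_0:V_{w-2}\to V_w\quad\text{is onto for every }w\ge1 .
\]

The parameter $\varphi$ acts on $V_w$ as $U_w\otimes|\cdot|^{w/2}$, where $U_w$ is trivial on $\R_{>0}$. The operator $\xi_0$ commutes with $\varphi(z)$ for $|z|=1$. It anticommutes with both $y$ and $e^{-\pi i\lambda}$, so it commutes with $\varphi(j)$. Thus $U_{w+2}$ is a summand of $U_w$ for $w\ge0$. Moreover $U_{-w}\simeq U_w^*\simeq U_w$. Therefore $\varphi$ is isomorphic to the Langlands parameter of
\[
\psi=\bigoplus_{w\ge0}(U_w\ominus U_{w+2})\boxtimes[w+1].
\]
By integrality the summands of $\psi$ are of the form \eqref{e:summands}, so $\psi$ is orthogonal. Isomorphic orthogonal representations are conjugate under $\Or(V)$, so $S$ is an orbit of $\psi$.
\end{proof}

\begin{cor}
\label{c:small}
Let $\pi$ be an irreducible representation of $G_\R$ whose infinitesimal character has integer eigenvalues $\lambda_1,\dots,\lambda_N$. If $\Phi(\caO^\vee(\pi))\ge\sum|\lambda_i|$, then $\pi$ lies in an Arthur packet.
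\end{cor}

\begin{proof}
Choose $S$ with $m_S(\pi)\ne0$ and with a conormal vector $\xi\in\caO^\vee(\pi)$. Since $|a+b|\le|a|+|b|$, we have $\|S\|\le\sum|\lambda_i|\le\Phi(\xi)$. Apply Proposition \ref{p:ineq}.
\end{proof}

\subsection{Stable combinations}
\label{s:comb}
Let $H$ be a quasisplit real even special orthogonal group. For $c\ge0$, let $\Pi(c)$ be the union of the packets $\Pi_\psi(H)$ with $\Phi(\psi)=c$. Let $\caA(c)$ be the span of the $\eta_S$, where $S$ runs over the orbits of those $\psi$.

\begin{prop}
\label{p:stable}
Every stable linear combination of members of $\Pi(c)$ lies in $\caA(c)$.
\end{prop}

The proof needs a lemma. Its use of the Weyl group action on conormal bundles is modeled on \cite{bt:stable}, where stable combinations of special unipotent representations are described through special pieces. Write $\Phi(S)$ for the maximum of $\Phi$ on the conormal bundle of $S$.

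\begin{lemma}
\label{l:span}
If $\Phi(S)<c$, then the conormal cycle of $S$ is a rational combination of cycles $\CC(P(\pi))$, where $\pi$ runs over representations of $H$ with $\Phi(\caO^\vee(\pi))<c$.
\end{lemma}

\begin{proof}
We first work at a regular infinitesimal character. The orbits are then those of the groups $K_y=\mathrm S(\Or(V^{y})\times\Or(V^{-y}))$ on the full flag variety of $\SO(V)$. Let $E$ be the rational span of the $P(\pi)$ for $H$, and let $M$ be the span of the conormal cycles. Both are representations of the Weyl group $W$. The map $\CC:E\to M$ is equivariant \cite{tanisaki}. It is onto by triangularity and Theorem \ref{t:abv}(i). Let $E_{<c}$ and $M_{<c}$ be the submodules spanned by the basis elements with $\Phi<c$.

An irreducible representation $\sigma$ of $W$ belongs to a family, which is attached to a special orbit. Let $\Phi(\sigma)$ be the value of $\Phi$ on that orbit. We claim that $E_{<c}$ and $M_{<c}$ are the sums of the isotypic components with $\Phi(\sigma)<c$.

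For $E$, this holds because in classical types all constituents of a Harish-Chandra cell lie in the family attached to its associated variety \cite{bv,bmsz}.

For $M$, filter by the image of the moment map. The subquotient for $K_y\cdot\xi$ is the space of invariants of the component group $A_{K_y}(\xi)$ in the top homology of the Springer fiber \cite{rossmann}. This group maps onto the component group $A(\xi)$ for $\SO(V)$. To see this, note that the orthogonal factors $\Or(k)$ of the centralizer of $\xi$ in $\Or(V)$ meet the centralizer of $y$ in subgroups $\Or(k_+)\times\Or(k_-)$. So the subquotient is the Springer representation of $\xi$ with trivial local system. Its family is attached to the smallest special orbit whose closure contains $\xi$ \cite{lusztig}. The partition of that orbit is obtained by replacing certain pairs of even parts $(b,b)$ with $(b+1,b-1)$ \cite[Section 6.3]{cm}. This does not change $\Phi$, and the claim follows.

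Consequently $\CC(E_{<c})=M_{<c}$.

Now let $\lambda$ be singular, with stabilizer $W_\lambda$. Pull back from the partial flag variety. This preserves the real form and the image of the moment map. The simple sheaves that are pullbacks span the subspace of $E$ on which $W_\lambda$ acts by the sign character. So the pullback of the conormal cycle of $S$ transforms by that character, and it lies in $M_{<c}$. Choose a preimage in $E_{<c}$ and antisymmetrize it over $W_\lambda$. The result is a combination of pullbacks of the required kind.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stable}]
Write the given combination as $D=\sum c_S\eta_S$, and fix $S$ with $c_S\ne0$.

Choose $S_0\subset\overline S$ minimal with $c_{S_0}\ne0$. Let $\pi_0$ correspond to the trivial local system on $S_0$. Its coefficient in $D$ is $c_{S_0}$, so $\pi_0\in\Pi_\psi(H)$ for some $\psi$ with $\Phi(\psi)=c$. An orbit of $\psi$ then lies in $\overline{S_0}\subset\overline S$. By \eqref{e:semi}, $\|S\|\le c$.

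By \eqref{e:eta}, the coefficient of $\pi$ in $D$ is $\pm\ell(\CC(P(\pi)))$. Here $\ell$ is the linear form with value $(-1)^{\dim S'}c_{S'}$ on the conormal cycle of $S'$. Every $\pi\in\Pi(c)$ has $\Phi(\caO^\vee(\pi))\ge c$. So $\ell$ kills all the cycles appearing in Lemma \ref{l:span}, and hence $\Phi(S)\ge c$.

Proposition \ref{p:ineq} now gives $c\le\Phi(S)\le\|S\|\le c$. Therefore $S$ is the orbit of an Arthur parameter $\psi'$, and $\Phi(\psi')=\|S\|=c$.
\end{proof}

\subsection{Real components of the stable trace formula}

\begin{theorem}
\label{t:real}
Let $\bH$ be a quasisplit even special orthogonal group over $F$. Let $\Psi$ be a global parameter with $\Psi_{v_0}$ integral. For an arbitrary test function $f^{v_0}$ away from $v_0$, the linear form
\[
f_{v_0}\longmapsto S^\bH_\Psi(f_{v_0}f^{v_0})
\]
lies in $\caA(\Phi(\Psi_{v_0}))$. Its $\vartheta$-odd part is a combination of $\eta_S$ for Arthur parameters that are sums of representations $\delta_t\boxtimes[b]$ with $t>0$.
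\end{theorem}

\begin{proof}
Put $c=\Phi(\Psi_{v_0})$, and use induction on the rank. We have
\[
S^\bH_\Psi(f)=I_\Psi^\bH(f)-\sum_{\bH'\ne\bH}\iota(\bH')S_\Psi^{\bH'}(f^{\bH'}).
\]
As a function of $f_{v_0}$, the first term on the right is a combination of members of $\Pi(c)$, by Theorem \ref{t:arthur}(ii). Each $\bH'$ is a product of two smaller even orthogonal groups, and $\Phi$ is additive on direct sums. So the same holds for the other terms, by induction and Theorem \ref{t:abv}(ii). The left side is stable, so Proposition \ref{p:stable} applies.

The odd part is a combination of differences $\eta_S-\eta_{\vartheta S}$ with $S\ne\vartheta S$. By Section \ref{s:param}, the parameter of such an $S$ has no summand $\chi\boxtimes[b]$.
\end{proof}

\section{details for $\Sp(p,q)$}
\label{s:sp}

In this section $G_\R=\Sp(p,q)$, and $\bG$ is any arithmetic form of it.

\subsection{Dihedral forms}
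\label{s:dihedral}
Fix a nonempty finite set $U$ of finite places of $F$.

\begin{lemma}
\label{l:dihedral}
There are dihedral cuspidal representations $\mu$ of $\GL(2)$ of each of the following kinds. They can be taken supercuspidal, with arbitrarily large conductor, at every $u\in U$.
\begin{enumerate}
\item[(i)] Given integers $t_v\ge0$ of a common parity, $\mu_v$ has parameter $\delta_{t_v}$ at each real $v$. The representation $\mu$ is orthogonal if the $t_v$ are even and symplectic if they are odd.
\item[(ii)] Given $\chi$, and with $F=\Q$, the representation $\mu$ is symplectic and $\mu_\infty$ has parameter $\chi\oplus\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induce a Hecke character $\zeta$ from a quadratic extension $F'$ that is nonsplit at $U$. The result is orthogonal if $\zeta|_{\A^\times}=1$ and symplectic if $\zeta|_{\A^\times}=\omega_{F'/F}$. It is supercuspidal at $u$ if $\zeta_u^2\ne1$.

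For (i), take $F'$ totally imaginary and start from any $\zeta$ with the right restriction. The compact group $\prod_{v\in\infty\cup U}F_v'^\times/F_v^\times$ embeds in $\A_{F'}^\times/F'^\times\A^\times$. So we may multiply $\zeta$ by a character of the latter group with arbitrarily prescribed components at these places.

For (ii), take $F'=\Q(\sqrt\ell)$ with $\ell\equiv1\pmod4$ prime. The norm pullback of a quartic Dirichlet character modulo $\ell$ restricts to $\omega_{F'/\Q}$. Multiply it by $\zeta_1/\zeta_1^\tau$, where $\tau$ is the nontrivial automorphism and $\zeta_1$ has finite order. By the Grunwald--Wang theorem, we may prescribe the components of $\zeta_1$ at the real places and above $U$.
\end{proof}

\subsection{Existence}
\label{s:exist}

\begin{prop}
\label{p:exist}
Let $\pi\in\Pi_\psi(G_\R)$. If $F\ne\Q$, assume that $\psi$ has the form \eqref{e:levi}. If $F=\Q$, assume that $\psi$ is integral or trivial on $\C^\times$. Then $\pi$ occurs discretely in $L^2(\Gamma\backslash G_\R)$ for a congruence subgroup $\Gamma$ of $\bG(F)$.
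\end{prop}

\begin{proof}
Let $U$ contain the finite places where $\bG$ is not quasisplit.

\emph{The global parameter.} By Lemma \ref{l:relevant}, we can write $\psi$ as a sum of terms of three kinds:
\begin{itemize}
\item $\delta_t\boxtimes[b]$, with $t\ge0$ and $t+b$ odd;
\item $(\chi\oplus\chi)\boxtimes[b]$, with $b$ even;
\item $\chi\boxtimes[b]$, with distinct odd values of $b$.
\end{itemize}
If $F\ne\Q$, we use the expression \eqref{e:levi}, in which the second kind does not appear.

Globalize the first two kinds by Lemma \ref{l:dihedral}, using forms that are pairwise distinct and supercuspidal at each $u\in U$. At a real place $v\ne v_0$, take $t_{i,v}/2$ to be the coordinate of $\rho(\fru)$ on the $i$th block. This is allowed because $t_{i,v}+b_i$ is odd. Globalize all but one of the remaining $\chi$ by characters of order at most two, and determine the last one by requiring the total determinant to be trivial.

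We obtain a discrete parameter $\Psi$ with $\Psi_{v_0}=\psi$. At each $u\in U$ it satisfies the hypothesis of Theorem \ref{t:arthur}(iv). At a real place $v\ne v_0$ it is an Adams--Johnson parameter with infinitesimal character $\rho$, so its packet for the compact group is the trivial representation.

\emph{The test function.} At a real place $v\ne v_0$, let $f_v=1$. At a finite place $v\notin U$, choose $f_v$ with $f_v(\Psi_v)\ne0$, equal to the unit element for almost all $v$.

Let $u\in U$. Aubert duality acts by a sign on the restriction of characters to the regular elliptic set, and discrete series characters are linearly independent there. So the stable character $f_u(\Psi_u)$ is nonzero at some strongly regular elliptic stable class. This class transfers to $\bG(F_u)$. Choose $f_u$ whose orbital integrals are the characteristic function of a small stably invariant neighborhood of it. Then $f_u^{\bG^*}(\Psi_u)\ne0$.

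For a proper endoscopic group $\bH$, the endoscopic element is not central. On an elliptic torus it therefore defines a nontrivial character of the group that permutes the conjugacy classes in a stable class simply transitively. Hence $f_u^\bH=0$.

\emph{Conclusion.} Parts (i) and (iii) of Theorem \ref{t:arthur} now give, for every $f_{v_0}$,
\begin{equation}
\label{e:exist}
I_\Psi^\bG(f)=S_\Psi^{\bG^*}(f^{\bG^*})=C\,\eta_\psi^{G_\R}(f_{v_0}),\qquad C\ne0 .
\end{equation}
By \eqref{e:support}, $\pi$ has nonzero coefficient on the right. By Lemma \ref{l:discrete} and linear independence of characters, $\pi$ is the component at $v_0$ of a discrete automorphic representation $\Pi$ with $\mathrm{tr}\,\Pi^{v_0}(f^{v_0})\ne0$. In particular $\Pi$ is trivial at the compact places.

At a finite level where $\Pi$ has fixed vectors, the quotient of $\bG(F)\backslash\bG(\A)$ by the compact real factors is a finite union of spaces $\Gamma\backslash G_\R$. So $\pi$ occurs discretely for one of these $\Gamma$.
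\end{proof}

\subsection{Proof of Theorem \ref{t:compact}}
\label{s:sp-main}
Propositions \ref{p:aql} and \ref{p:exist} show that (b) implies (a).

Assume (a). Then $F$ has a real place $v_1\ne v_0$. There is an automorphic representation $\Pi$ of $\bG$ with $\Pi_{v_0}=\pi$ that is trivial at the compact places. Since $\bG$ is anisotropic, $I_\disc^\bG$ is the trace on $L^2$, so $\Pi$ contributes to some $I_\Psi^\bG$. The parameter $\Psi_{v_0}$ is integral, and $\Psi_{v_1}$ has infinitesimal character $\rho$. Both are therefore bounded.

Let $f^{v_0}$ be constant at the compact places, and the characteristic function of a small compact open subgroup at the finite places. Then
\[
T(f_{v_0})=I_\Psi^\bG(f_{v_0}f^{v_0})
\]
is a nonnegative combination of irreducible characters of $G_\R$, and $\pi$ appears in it.

Expand $T$ by Theorem \ref{t:arthur}(i), and consider the term indexed by $\bH$ and $\Psi=\Psi_1\boxplus\Psi_2$. The group $\bH_1$ is symplectic. By Theorem \ref{t:arthur}(iii), it contributes a multiple of $\eta_{\Psi_{1,v_0}}$ at $v_0$. Here we regard the twist by $\det\Psi_2$ in the endoscopic embedding as part of $\Psi_1$.

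If $\bH_2$ is nontrivial, then $f_{v_0}^\bH$ is odd under $\vartheta_2$, by \eqref{e:odd}. By Theorem \ref{t:real}, $\bH_2$ contributes a combination of $\eta_S$ for parameters $\psi_2$ that are sums of representations $\delta_t\boxtimes[b]$.

Theorem \ref{t:abv}(ii) now shows that
\begin{equation}
\label{e:conclude}
\pi\in\Pi_\psi(G_\R),\qquad \psi=\Psi_{1,v_0}\oplus\psi_2,
\end{equation}
for some such $\Psi_1$ and $\psi_2$. Every $[b]$ has even multiplicity in $\psi_2$. The restriction of $\Psi_{1,v_0}$ to $\mathrm{SL}_2$ equals that of $\Psi_{1,v_1}$, which is a summand of $\Psi_{v_1}$. By Lemma \ref{l:levi}, $\psi$ has the form \eqref{e:levi}. Proposition \ref{p:aql} gives (b). \qed

\subsection{Proof of Theorem \ref{t:noncompact}}
\label{s:sp-unip}
By Proposition \ref{p:exist} and Theorem \ref{t:abv}(iii), it suffices to place $\pi'(\caO_K)$ in an Arthur packet.

Let $c_1\ge c_2\ge\cdots$ be the columns of $\caO$. They are all even. Append a zero if necessary so that their number is odd. By definition, $\chi'(\caO)$ concatenates the strings $(1,\dots,c_i/2)$ for $i$ odd and $(0,\dots,c_i/2-1)$ for $i$ even. So the sum of the absolute values of its $N$ eigenvalues is
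\[
\Phi(c_1+1,\ c_2-1,\ c_3+1,\ \dots).
\]

The orbit $d(\caO)$ is the B-collapse of $(c_1+1,c_2,c_3,\dots)$. The collapse replaces $(c_{2i},c_{2i+1})$ by $(c_{2i}-1,c_{2i+1}+1)$, unless the two parts are equal. In that case it leaves them alone, and the replacement would not change $\Phi$. Thus $\Phi(d(\caO))$ equals the sum above. Now use \eqref{e:dual} and Corollary \ref{c:small}. \qed

\subsection{Proof of Corollary \ref{c:rich}}
The first assertion follows from the two theorems and Lemma \ref{l:av}. It remains to show that the orbits in (a) are not Richardson.

Write $\frp=\C^{2p}\otimes\C^{2q}$. The orbit in question consists of the square-zero elements of tensor rank $k$. Let $\frq$ be defined by an element with weights $\pm a_i$ on $e_{\pm i}$ and $\pm b_j$ on $f_{\pm j}$, where $a_1\ge\dots\ge a_p\ge0$ and $b_1\ge\dots\ge b_q\ge0$. Suppose every element of $\fru\cap\frp$ has square zero.

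The element $e_1\otimes f_{-j}+e_2\otimes f_j$ has nonzero square. So for each $j$, either $b_j\ge a_1$ or $a_2=b_j=0$. Symmetrically, for each $i$, either $a_i\ge b_1$ or $b_2=a_i=0$.

If $a_2$ or $b_2$ is positive, these conditions force all the $a_i$ and $b_j$ to be equal. The generic rank is then $\min(p,q)$. If $a_2=b_2=0$, then $\fru\cap\frp\subset e_1\otimes\C^{2q}+\C^{2p}\otimes f_1$, and the generic rank is at most $2$. \qed

\section{details for $\SO^*(2n)$}
\label{s:so}

Now let $G_\R=\SO^*(2n)$. The group $\bG^*$ itself has an outer automorphism, and both halves of Theorem \ref{t:compact} need an additional step.

\subsection{Existence}
We claim that Proposition \ref{p:exist} holds for a suitable arithmetic form over any given $F$.

Take $U=\{u\}$ and construct $\Psi$ as in Section \ref{s:exist}. This time, globalize each $\chi$ by a character of order at most two with the same component at every real place. Let $\bG^*$ be the quasisplit $\SO(2n)$ with discriminant character $\det\Psi$. This character is $\sgn^n$ at every real place.

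Choose an inner form $\bG$ that is $G_\R$ at $v_0$, compact at the other real places, and quasisplit at the finite places other than $u$. It exists because no condition is imposed at $u$ \cite[Section 2]{kottwitz}.

We can take the test functions at $v\ne v_0$ to have even transfers to $\bG^*$. This is clear except at $u$. There we use a $\vartheta$-invariant neighborhood of a $\vartheta$-orbit of elliptic stable classes; all of these classes transfer to $\bG(F_u)$.

The distribution $S_\Psi^{\bG^*}$ is invariant under the $F$-automorphism $\vartheta$ acting at all places at once. So replacing $f_{v_0}^{\bG^*}$ by its even part does not change its value. Theorem \ref{t:arthur}(iii) then applies and yields \eqref{e:exist}. The rest of the proof is unchanged.

\subsection{Proof of Theorem \ref{t:compact}}
It remains to show that (a) implies (b). Choose $\Pi$, $\Psi$ and $f^{v_0}$ as in Section \ref{s:sp-main}. Let $R$ be the set of places where $B$ ramifies; it contains $v_0$. Let $\Sigma\supset R$ be a finite set, containing the real places, outside which the group, the twist and $f$ are unramified.

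Consider the effect of $\vartheta$ on the character $\langle z_v,\cdot\rangle$. It does nothing if $v\notin R$. If $v\in R$, it multiplies this character by the nontrivial character of $Z(\Spin(V))/\{\pm1\}$. So for each $A\subset\Sigma$ with $|A\cap R|$ even, there is a global rigid inner twist $\bG_A$ with local classes $\vartheta z_v$ for $v\in A$ and $z_v$ elsewhere.

The groups $\bG_A$ and $\bG$ are isomorphic at every place, through $\vartheta$ at the places in $A$. We take these isomorphisms integral at almost all places and use them to transport $f$. Each $\bG_A$ is anisotropic, and $\bG_\emptyset=\bG$. Hence
\[
T(f_{v_0})=\sum_AI_\Psi^{\bG_A}(f)
\]
is a nonnegative combination of irreducible characters in which $\pi$ appears.

On the dual side, $\vartheta$ can be represented by a reflection in $V_1$, and this reflection commutes with $\dot s$. Transfer factors are compatible with isomorphisms. So the transfer of $f$ from $\bG_A$ to $\bH$ is obtained from $f^\bH$ by applying $\vartheta_1$ at the places in $A$. Put $e_v^\pm=\frac12(1\pm\vartheta_{1,v})$. Summing over $A$ gives
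\[
T(f_{v_0})=2^{|\Sigma|-1}\sum_\bH\iota(\bH)\,S_\Psi^\bH(h^++h^-),
\qquad
h^\pm=\Bigl(\prod_{v\in R}e_v^\pm\prod_{v\in\Sigma\setminus R}e_v^+\Bigr)f^\bH .
\]
Outside $\Sigma$, the transfer is a multiple of the unit element, and so is even on both factors. By \eqref{e:odd}, we have the following.
\begin{itemize}
\item The function $h^+$ is even on $\bH_1$ at every place. If $\bH_2$ is nontrivial, it is odd on $\bH_2$ at $v_0$.
\item The function $h^-$ is even on $\bH_2$ at every place. It is odd on $\bH_1$ at $v_0$.
\end{itemize}
In each case, apply Theorem \ref{t:arthur}(iii) to the even factor and Theorem \ref{t:real} to the other. This gives \eqref{e:conclude}, after possibly exchanging the indices. Lemma \ref{l:levi} and Proposition \ref{p:aql} finish the proof as before. \qed

\subsection{Proof of Theorem \ref{t:noncompact}}
\label{s:so-unip}
Pad the columns of $\caO$ to an even number. Now $\chi'(\caO)$ concatenates $(0,\dots,c_i/2-1)$ for $i$ odd and $(1,\dots,c_i/2)$ for $i$ even. The sum of the absolute values of its eigenvalues is $\Phi(c_1-1,c_2+1,\dots)$.

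The orbit $d(\caO)$ is the D-collapse of $(c_1,c_2,\dots)$. It has the same value of $\Phi$, by the argument of Section \ref{s:sp-unip} applied to the pairs $(c_{2i-1},c_{2i})$. So Corollary \ref{c:small} places $\pi'(\caO_K)$ in an Arthur packet. \qed

\subsection{Proof of Corollary \ref{c:rich}}
Write $\frp=\Lambda^2\C^n\oplus\Lambda^2(\C^n)^*$, and let $\frq$ be defined by $x_1\ge\dots\ge x_n$. Then $\fru\cap\frp$ is spanned by the $e_i\wedge e_j$ with $x_i+x_j>0$ and the $e_i^*\wedge e_j^*$ with $x_i+x_j<0$. Suppose that both kinds occur and that every element of $\fru\cap\frp$ has square zero. Then no index appears in vectors of both kinds.

Applied to the indices $1$ and $n$, this gives $x_1=-x_n>0$. Applied to the other indices, it gives $x_i=\pm x_1$. So the generic ranks of the two components are $2\lfloor a/2\rfloor$ and $2\lfloor b/2\rfloor$, for some $a+b=n$. Their sum is at least $n-2$. This excludes the orbits in (b). \qed

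\begin{thebibliography}{AGIKMS}

\bibitem[AAM]{aam} J.~Adams, N.~Arancibia Robert, P.~Mezo, Equivalent definitions of Arthur packets for real classical groups, {\em Mem. Amer. Math. Soc.} {\bf 300} (2024).

\bibitem[ABV]{abv} J.~Adams, D.~Barbasch, D.~A.~Vogan, Jr., {\em The Langlands Classification and Irreducible Characters for Real Reductive Groups}, Progr. Math. {\bf 104}, Birkh\"auser, 1992.

\bibitem[AIMV]{aimv} J.~Adams, A.~Ionov, L.~Mason-Brown, D.~Vogan, The unitarity of Arthur packets for real reductive groups, arXiv:2606.01609.

\bibitem[AJ]{aj} J.~Adams, J.~F.~Johnson, Endoscopic groups and packets of non-tempered representations, {\em Compositio Math.} {\bf 64} (1987), 271--309.

\bibitem[A]{arthur} J.~Arthur, {\em The Endoscopic Classification of Representations: Orthogonal and Symplectic Groups}, Amer. Math. Soc. Colloq. Publ. {\bf 61}, 2013.

\bibitem[AGIKMS]{agikms} H.~Atobe, W.~T.~Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez, S.~W.~Shin, Local intertwining relations and co-tempered $A$-parameters of classical groups, arXiv:2410.13504.

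\bibitem[BR]{br} A.~I.~Badulescu, D.~Renard, Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence, {\em Compos. Math.} {\bf 146} (2010), 1115--1164.

\bibitem[BMSZ]{bmsz} D.~Barbasch, J.-J.~Ma, B.~Sun, C.-B.~Zhu, Special unipotent representations of real classical groups: counting and reduction, arXiv:2205.05266.

\bibitem[BT1]{bt} D.~Barbasch, P.~E.~Trapa, Unitarity of unipotent representations of $\Sp(p,q)$ and $\SO^*(2n)$, arXiv:1806.07770.

\bibitem[BT2]{bt:stable} D.~Barbasch, P.~E.~Trapa, Stable combinations of special unipotent representations, {\em Contemp. Math.} {\bf 557} (2011).

\bibitem[BV]{bv} D.~Barbasch, D.~A.~Vogan, Jr., Weyl group representations and nilpotent orbits, in {\em Representation Theory of Reductive Groups}, Progr. Math. {\bf 40} (1983), 21--33.

\bibitem[BC]{bc} N.~Bergeron, L.~Clozel, Quelques cons\'equences des travaux d'Arthur pour le spectre et la topologie des vari\'et\'es hyperboliques, {\em Invent. Math.} {\bf 192} (2013), 505--532.

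\bibitem[BLS]{bls} M.~Burger, J.-S.~Li, P.~Sarnak, Ramanujan duals and automorphic spectrum, {\em Bull. Amer. Math. Soc.} {\bf 26} (1992), 253--257.

\bibitem[CM]{cm} D.~H.~Collingwood, W.~M.~McGovern, {\em Nilpotent Orbits in Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem[H]{hd} C.~Halleck-Dub\'e, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.

\bibitem[K1]{k1} T.~Kaletha, Rigid inner forms of real and $p$-adic groups, {\em Ann. of Math.} {\bf 184} (2016), 559--632.

\bibitem[K2]{k2} T.~Kaletha, Global rigid inner forms and multiplicities of discrete automorphic representations, {\em Invent. Math.} {\bf 213} (2018), 271--369.

\bibitem[KV]{kv} A.~W.~Knapp, D.~A.~Vogan, Jr., {\em Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[Ko]{kottwitz} R.~E.~Kottwitz, Stable trace formula: elliptic singular terms, {\em Math. Ann.} {\bf 275} (1986), 365--399.

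\bibitem[La]{labesse} J.-P.~Labesse, {\em Cohomologie, stabilisation et changement de base}, Ast\'erisque {\bf 257} (1999).

\bibitem[Li]{li} J.-S.~Li, Non-vanishing theorems for the cohomology of certain arithmetic quotients, {\em J. Reine Angew. Math.} {\bf 428} (1992), 177--217.

\bibitem[Lu]{lusztig} G.~Lusztig, Notes on unipotent classes, {\em Asian J. Math.} {\bf 1} (1997), 194--207.

\bibitem[MR]{mr} C.~M{\oe}glin, D.~Renard, Sur les paquets d'Arthur des groupes classiques et unitaires non quasi-d\'eploy\'es, arXiv:1803.07662.

\bibitem[MW]{mw} C.~M{\oe}glin, J.-L.~Waldspurger, {\em Stabilisation de la formule des traces tordue}, Progr. Math. {\bf 316}, {\bf 317}, Birkh\"auser, 2016.

\bibitem[R]{rossmann} W.~Rossmann, Nilpotent orbital integrals in a real semisimple Lie algebra and representations of Weyl groups, in {\em Operator Algebras, Unitary Representations, Enveloping Algebras, and Invariant Theory}, Progr. Math. {\bf 92} (1990), 263--287.

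\bibitem[Ta]{taibi} O.~Ta\"ibi, Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups, {\em J. Eur. Math. Soc.} {\bf 21} (2019), 839--871.

\bibitem[Tn]{tanisaki} T.~Tanisaki, Holonomic systems on a flag variety associated to Harish-Chandra modules and representations of a Weyl group, {\em Adv. Stud. Pure Math.} {\bf 6} (1985), 139--154.

\bibitem[Tr]{t:rich} P.~E.~Trapa, Richardson orbits for real classical groups, {\em J. Algebra} {\bf 286} (2005), 361--385.

\bibitem[V1]{v:ic4} D.~A.~Vogan, Jr., Irreducible characters of semisimple Lie groups IV. Character-multiplicity duality, {\em Duke Math. J.} {\bf 49} (1982), 943--1073.

\bibitem[V2]{v:unit} D.~A.~Vogan, Jr., Unitarizability of certain series of representations, {\em Ann. of Math.} {\bf 120} (1984), 141--187.

\end{thebibliography}
\end{document}
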